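\documentclass[reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\tE}{\tilde{\mathbb E}}
\newcommand{\PP}{\mathbb P}
\newcommand{\tP}{\tilde{\mathbb P}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cE}{\mathcal E}
\newcommand{\cW}{\mathcal W}
\newcommand{\cD}{\mathcal D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Gaussian fluctuations for singular vortex systems]{Gaussian fluctuations for viscous point vortex systems in the whole range of singularities}
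\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a functional central limit theorem for mean-field diffusions on the torus. The kernel may be any sum of a square-integrable field, an even field in $H^{-1}$, and an odd divergence-free field whose stream matrix $V\in L^1$ satisfies $|x|V\in L^2$. No entropy bound is assumed at positive times, and the convergence holds in $C([0,T],H^{-\alpha})$ for every $\alpha>d/2$. Shear kernels show that square integrability of the stream matrix cannot be weakened.

For divergence-free kernels in dimension two, this relaxes the condition $|x|K\in L^\infty$ of Wang, Zhao and Zhu to $|x|K\in L^1$. It covers the viscous generalized SQG vortices with potential $|x|^{-s}$ for all $0<s<2$, without cutoff. In the same range we obtain the fluctuations around the inviscid equation when the noise vanishes at a suitable rate.
\end{abstract}

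\maketitle

\section{Introduction}

We study $N$ particles on $\T^d=\mathbb R^d/\mathbb Z^d$, $d\ge2$, which move according to
\begin{equation}\label{eq:ps}
\mathrm dX_i=\frac1N\sum_{j\ne i}K_N(X_i-X_j)\dd t+F(X_i)\dd t+\sqrt{2\sigma_N}\dd B^i_t .
\end{equation}
The Brownian motions are independent of each other and of the initial positions, and $\sigma_N\to\sigma\ge0$. The $K_N$ are smooth approximations of a singular kernel $K$. They may converge arbitrarily fast, which will allow us to treat $K$ itself. The empirical measure $\mu_N=\frac1N\sum_i\delta_{X_i}$ is expected to follow
\begin{equation}\label{eq:mf}
\partial_t\bar\rho=\sigma\Delta\bar\rho-\dv(u\bar\rho),\qquad u=F+K*\bar\rho ,
\end{equation}
and $\eta^N=\sqrt N(\mu_N-\bar\rho)$ is expected to converge to the solution of
\begin{equation}\label{eq:spde}
\partial_t\eta=\sigma\Delta\eta-\dv(u\eta)-\dv(\bar\rho\,K*\eta)-\sqrt{2\sigma}\dv(\sqrt{\bar\rho}\,\xi),
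\end{equation}
where $\xi$ is a space-time white noise.

Wang, Zhao and Zhu \cite[Theorems 1.4 and 1.6]{WZZ} proved this convergence in $L^2([0,T],H^{-\alpha})\cap C([0,T],H^{-\alpha-2})$, $\alpha>d/2$, for kernels that are bounded, or odd with $|x|K\in L^\infty$. They assume that the joint law $\rho_N$ of the particles satisfies the relative entropy bound
\begin{equation}\label{eq:A3}
\sup_N\sup_{t\le T}H(\rho_N(t)\,|\,\bar\rho_t^{\otimes N})<\infty .
\end{equation}
Their main example is the Biot--Savart kernel. It is the least singular member, $s=0$, of the family of generalized surface quasi-geostrophic (SQG) kernels on $\T^2$,
\begin{equation}\label{eq:gsqg}
K=\nabla^\perp g_s,\qquad \hat g_s(k)=c_s|k|^{s-2}\quad(k\neq0),\qquad 0<s<2 .
\end{equation}
Here $g_s$ is even and smooth away from $0$, and $g_s-|x|^{-s}$ is smooth near $0$. The SQG model is $s=1$, and $K$ is not integrable when $s\ge1$. We prove the central limit theorem, without assuming \eqref{eq:A3}, for a class of kernels that contains this whole family.

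\subsection{Assumptions}
Fix $T>0$.

\smallskip
\noindent{\bf (H1) Initial values.} We have $\sup_NH(\rho_N(0)|\bar\rho_0^{\otimes N})<\infty$, and $\eta^N_0$ converges in law to some $\eta_0$ in $\mathcal S'(\T^d)$.

\smallskip
\noindent{\bf (H2) The mean-field solution.} The field $F$ is smooth, and $\bar\rho$ is a smooth, strictly positive probability density solving \eqref{eq:mf} on $[0,T]\times\T^d$.

\smallskip
\noindent{\bf (H3) Consistency.} $|\sigma_N-\sigma|+\sup_{t\le T}\|(K_N-K)*\bar\rho_t\|_{C^1}=o(N^{-1/2})$.

\smallskip
Assumption (H1) holds for i.i.d.\ positions with density $\bar\rho_0$, and $\eta_0$ is then Gaussian.

\begin{definition}
The space $\cK$ consists of the vector-valued distributions
\[
K=K^{(1)}+K^{(2)}+\dv V,
\]
where $K^{(1)}\in L^2$, the field $K^{(2)}\in H^{-1}$ is even, and $V\in L^1$ is an even field of antisymmetric matrices with $|x|V\in L^2$. The norm $\|K\|_\cK$ is the infimum of $\|K^{(1)}\|_{L^2}+\|K^{(2)}\|_{H^{-1}}+\|V\|_{L^1}+\||x|V\|_{L^2}$ over all such decompositions.
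\end{definition}

Smooth kernels are dense in $\cK$: cut $V$ off near the origin and mollify. By Lemma \ref{lem:ex}, $\cK$ contains every $K$ with $K,\dv K\in H^{-1}$. For $d=2$ it also contains every odd $K$ with $|x|K\in L^1$ and $\dv K\in H^{-1}$. Odd nonintegrable kernels are understood as principal values.

\subsection{Main results}
Put $\check K(x)=K(-x)$ and
\[
L_t\varphi=\sigma\Delta\varphi+u_t\cdot\nabla\varphi+\check K*(\bar\rho_t\nabla\varphi).
\]
A solution of \eqref{eq:spde} is a continuous process $\eta$ in some Sobolev space such that
\begin{equation}\label{eq:weak}
\la\eta_t,\varphi\ra=\la\eta_0,\varphi\ra+\int_0^t\la\eta_r,L_r\varphi\ra\dd r+\cM_t(\varphi),\qquad\varphi\in C^\infty(\T^d).
\end{equation}
Here $\cM$ is a centered Gaussian process, independent of $\eta_0$, with covariance $\E\cM_t(\varphi)\cM_{t'}(\varphi')=2\sigma\int_0^{t\wedge t'}\la\bar\rho_r,\nabla\varphi\cdot\nabla\varphi'\ra\dd r$.

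\begin{theorem}\label{thm:1}
Assume {\rm(H1)--(H3)}, $\sigma>0$, and $K_N\to K$ in $\cK$. Then, for every $\alpha>d/2$, $\eta^N$ converges in law in $C([0,T],H^{-\alpha})$ to the unique solution of \eqref{eq:spde} with initial value $\eta_0$.
\end{theorem}

The range of $\alpha$ is optimal, because Dirac masses do not belong to $H^{-d/2}$. By a diagonal argument, the theorem applies to any singular system that is, for each fixed $N$, a limit in law of smooth systems whose kernels converge to $K$ in $\cK$.

The next result shows that $L^2$ in the condition on $V$ cannot be replaced by $L^r$ with $r<2$, nor by $H^{-\eps}$. We write $x=(x^{(1)},\dots,x^{(d)})$.

\begin{theorem}\label{thm:sharp}
Let $\sigma_N=\sigma>0$, $F=0$, and $K(x)=(0,\kappa(x^{(1)}),0,\dots,0)$, where $\kappa$ is an odd distribution on $\T$. Take i.i.d.\ initial positions with density $\bar\rho_0=1+\frac12\cos2\pi x^{(2)}$, and let $\bar\rho_t=e^{\sigma t\Delta}\bar\rho_0$. Then {\rm(H1)--(H3)} hold for $K_N=e^{\eps_N\Delta}K$ with any $\eps_N\downarrow0$.

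The conclusion of Theorem \ref{thm:1} holds for all such sequences if and only if $\kappa\in H^{-1}(\T)$. If $\kappa\notin H^{-1}(\T)$, there is a sequence for which $\mu_N(T)$ does not even converge to $\bar\rho_T$ in probability.
\end{theorem}

We next let the diffusion vanish.

\begin{theorem}\label{thm:2}
Let $d=2$, $\sigma=0$ and $1<p<2$. Assume {\rm(H1)--(H3)} and $N^{p/2}\sigma_N\to\infty$. Suppose that $K_N$ and $K$ are odd, and that $|x|K_N\to|x|K$ and $\dv K_N\to\dv K$ in $L^p$. Then, for every $\alpha>4$, $\eta^N$ converges in law in $C([0,T],H^{-\alpha})$ to the unique solution of \eqref{eq:spde} with $\sigma=0$ and initial value $\eta_0$.
\end{theorem}

The admissible window $N^{-p/2}\ll\sigma_N\ll N^{-1/2}$ is nonempty for every $p>1$. Noise of this size affects neither the centering nor the limit. For the vortex model we obtain the following statement.

\begin{theorem}\label{thm:vortex}
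Let $0<s<2$, $F=0$, and let $K_N=K$ be the kernel \eqref{eq:gsqg}, without cutoff. Take i.i.d.\ initial positions with a smooth density $\bar\rho_0>0$. Almost surely the vortices never collide, and the following hold.
\begin{enumerate}
\item If $\sigma_N=\sigma>0$, then \eqref{eq:mf} has a global smooth positive solution. For all $T>0$ and $\alpha>1$, $\eta^N$ converges in law in $C([0,T],H^{-\alpha})$ to the centered Gaussian solution of \eqref{eq:spde}.
\item Suppose that $N^{-\gamma}\le\sigma_N=o(N^{-1/2})$ with $\gamma<\min\{1,1/s\}$, and that the inviscid equation has a smooth solution $\bar\rho$ on $[0,T]$. Then the same convergence holds, with $\sigma=0$, for $\alpha>4$.
\end{enumerate}
\end{theorem}

Some cases are not covered. We ask more of $\bar\rho$ than the H\"older regularity used in \cite{WZZ}. The space $\cK$ contains all kernels of \cite{WZZ} when $d\ge3$. When $d=2$ it contains those with $\dv K\in H^{-1}$, but not the logarithmic gradient kernel. Theorem \ref{thm:2} needs some noise, so it complements the regime $\sigma_N=O(1/N)$ of \cite{WZZ}. We do not prove the noiseless analogue of Theorem \ref{thm:vortex}.

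\subsection{Related literature}
For regular kernels, fluctuations were obtained by Girsanov's theorem and symmetric statistics \cite{Sz,ST}, and by Hilbert space methods \cite{FM}. The entropy estimates of Jabin and Wang \cite{JW} underlie \cite{WZZ}. Cecchin and Nikolaev \cite{CN} obtain convergence rates, with applications to the viscous vortex model and to repulsive Coulomb interactions.

For first-order Riesz systems, the closest results are those of Delgadino, Gvalani and Rosenzweig \cite{DGR} and of Wang and Zhao \cite{WZ}. They prove finite-dimensional central limit theorems for the repulsive gradient kernel $-\nabla g_s$ in the range $s<d/2$, where the potential is square integrable. For conservative kernels $\mathbb J\nabla g_s$, with $\mathbb J$ an antisymmetric matrix, Theorem \ref{thm:1} reaches $s<d/2+1$. This is the whole range $s<d$ when $d=2$. The range $d/2+1\le s<d$ in higher dimensions is left open.

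Duerinckx and Jabin treat square-integrable forces in \cite{DJ1}. In \cite{DJ2} they use the duality method of \cite{BDJ} to obtain finite-dimensional fluctuations for kinetic systems slightly beyond $L^2$. They also point out that parabolic regularization should allow more singular kernels in first-order systems. Kinetic systems with Kato-class forces are studied in \cite{HZZ}. For generalized SQG vortices, the deterministic mean-field limit is contained in \cite{Se}, and equilibrium fluctuations with a regularized kernel are studied in \cite{GR}.

\subsection{Methodology and difficulties}
The product $\bar\rho^{\otimes N}$ solves the Liouville equation up to a two-body source. The entropy method needs exponential moments of this source, which we do not have for general $K\in\cK$. A Girsanov comparison with independent particles, as in \cite{Sz,ST}, would need $K\in L^2$.

We subtract from the pair interaction only its gradient part with respect to $\bar\rho\otimes\bar\rho$. This part is square integrable when $K\in\cK$. The resulting reference system is still singular, but its law at each time is exactly $\bar\rho_t^{\otimes N}$. We estimate everything under the reference law and transfer the estimates by contiguity. Contiguity follows from a stopping argument, which is closed by the $L^2$ energy estimate for the linearized equation.

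That square integrability of the source can replace an entropy bound is an idea of \cite{BDJ,DJ2}. We also use the forward-backward martingale decomposition of Lyons and Zheng \cite{LZ}, applied to singular equations in \cite{GJ} and to supercritical drifts in \cite{GP}.

When $\sigma_N\to0$, the cost of the change of measure diverges. We then prove an exponential estimate, in which the Fisher information controls scales below $\sqrt{\sigma_N}$ and the entropy controls larger scales. The particles are exposed one at a time, as in \cite{LLN}, and the Lebesgue exponent varies in time, as in \cite{Gr}.

\subsection{Notation}
We write $|x|$ for the distance to $0$ on the torus, $\la k\ra=(1+|k|^2)^{1/2}$, $\rho=\bar\rho_t$, and $\bar\rho_N=\rho^{\otimes N}$. Set $\dv_\rho\Xi=\rho^{-1}\dv(\rho\,\Xi)$ and $\Delta_\rho=\dv_\rho\nabla$. On $\T^{2d}$ and $\T^{dN}$ the same symbols refer to the product density. Constants $c,C>0$ may depend on the data, but not on $N$ or $t$, and $N$ is large.

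We denote by $\PP$ the law of \eqref{eq:ps} started from $\bar\rho_0^{\otimes N}$. The law $\PP'$ with the initial data of (H1) has $H(\PP'|\PP)=H(\rho_N(0)|\bar\rho_0^{\otimes N})\le C$. Hence
\begin{equation}\label{eq:init}
\PP'(A)\le\frac{C+\log2}{\log(1/\PP(A))}.
\end{equation}

\subsection{Structure of the paper}
Section \ref{sec:est} constructs the reference system and proves uniform estimates for it. Theorem \ref{thm:1} is proved in Section \ref{sec:spde} and Theorem \ref{thm:2} in Section \ref{sec:van}. Section \ref{sec:app} contains the examples and the proofs of Theorems \ref{thm:vortex} and \ref{thm:sharp}.

\section{Uniform Estimates}\label{sec:est}

\subsection{Two identities}
This subsection applies to all $\sigma\ge0$. For a symmetric function $v$ on $\T^{2d}$, define
\[
\Pi v(x,y)=v(x,y)-\la\rho,v(x,\cdot)\ra-\la\rho,v(\cdot,y)\ra+\la\rho\otimes\rho,v\ra,
\qquad U[v]=\frac1N\sum_{i<j}v(x_i,x_j).
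\]
We use the kernels
\begin{align*}
k_\varphi(x,y)&=\nabla\varphi(x)\cdot K_N(x-y)+\nabla\varphi(y)\cdot K_N(y-x),\\
S(x,y)&=k_{\log\rho}(x,y)+(\dv K_N)(x-y)+(\dv K_N)(y-x).
\end{align*}
Let $h_N=(1-\frac1N)K_N*\rho-K*\rho-(\sigma_N-\sigma)\nabla\log\rho$. By (H3), $\sup_t\|h_N\|_{C^1}=o(N^{-1/2})$. The drift of the $i$th particle is
\[
b_i=\big(u+(\sigma_N-\sigma)\nabla\log\rho+h_N\big)(x_i)+\frac1N\sum_{j\ne i}\big[K_N(x_i-x_j)-K_N*\rho(x_i)\big].
\]
Since $\la\rho,S(x,\cdot)\ra=\dv_\rho(K_N*\rho)(x)$, equation \eqref{eq:mf} gives
\begin{equation}\label{eq:source}
\partial_t\bar\rho_N-\sigma_N\Delta\bar\rho_N+\dv(b\,\bar\rho_N)=\mathcal S_N\bar\rho_N,
\qquad\mathcal S_N=U[\Pi S]+\sum_i\dv_\rho h_N(x_i).
\end{equation}

Let $L^N_t$ be $L_t$ with $\check K$ replaced by $(1-\frac1N)\check K_N$ in its last term. We have $\la\rho,k_\varphi(x,\cdot)\ra=\nabla\varphi\cdot K_N*\rho+\check K_N*(\rho\nabla\varphi)$. It\^o's formula therefore gives, for smooth $\varphi=\varphi_r(x)$,
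\begin{equation}\label{eq:ito}
\la\eta^N_t,\varphi_t\ra=\la\eta^N_0,\varphi_0\ra+\int_0^t\la\eta^N_r,(\partial_r+L^N_r)\varphi_r\ra\dd r+\cM^N_t(\varphi)+\cR^N_t(\varphi)+\cE^N_t(\varphi),
\end{equation}
where
\begin{gather*}
\cM^N_t(\varphi)=\sqrt{\frac{2\sigma_N}N}\sum_i\int_0^t\nabla\varphi_r(X_i)\cdot\mathrm dB^i_r,\qquad
\cR^N_t(\varphi)=\frac1{\sqrt N}\int_0^tU[\Pi k_{\varphi_r}]\dd r,\\
\cE^N_t(\varphi)=\sqrt N\int_0^t\la\mu_N,(\sigma_N-\sigma)\Delta_\rho\varphi_r+h_N\cdot\nabla\varphi_r\ra\dd r .
\end{gather*}
The last term satisfies the deterministic bound
\begin{equation}\label{eq:E}
\sup_t|\cE^N_t(\varphi)|\le o(1)\sup_r\|\varphi_r\|_{C^2}.
\end{equation}

\subsection{The reference system}
Until the end of Section \ref{sec:spde}, the hypotheses of Theorem \ref{thm:1} are in force.

\begin{lemma}\label{lem:ker}
If $k_\varphi$ and $S$ are formed with any $K\in\cK$ in place of $K_N$, then
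\[
\|k_\varphi\|_{H^{-1}(\T^{2d})}\le C\|K\|_\cK\|\varphi\|_{C^2},\qquad\|S\|_{H^{-1}(\T^{2d})}\le C\|K\|_\cK .
\]
Moreover, $|\hat K(k)|\le C\|K\|_\cK\la k\ra$, and $\hat K(k)=o(|k|)$ as $|k|\to\infty$.
\end{lemma}

\begin{proof}
For $K^{(1)}$ and $K^{(2)}$, the first bound holds because $C^1$ functions are multipliers on $H^{-1}$. For the odd kernel $K_a=\sum_b\partial_bV_{ab}$, antisymmetry gives $\sum_{a,b}V_{ab}\partial_a\partial_b\varphi=0$. Hence
\[
k_\varphi(x,y)=\sum_{a,b}\partial_{x^{(b)}}\big[(\partial_a\varphi(x)-\partial_a\varphi(y))V_{ab}(x-y)\big].
\]
The bracket has $L^2$ norm at most $C\|\varphi\|_{C^2}\||x|V\|_{L^2}$.

The two divergence terms in $S$ belong to $H^{-1}$ for $K^{(1)}$. They cancel for $K^{(2)}$, whose divergence is odd, and they vanish for $\dv V$. The last assertions follow from Plancherel's theorem and the Riemann--Lebesgue lemma.
\end{proof}

\begin{lemma}\label{lem:poi}
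Let $v$ be smooth and symmetric on $\T^{2d}$, and let $\Psi$ solve $\Delta_\rho\Psi=\Pi v$ with $\la\rho\otimes\rho,\Psi\ra=0$. Then $\Psi$ is smooth and symmetric, $\Pi\Psi=\Psi$, and $\|\nabla\Psi\|_{L^2}\le C\|v\|_{H^{-1}}$.
\end{lemma}

\begin{proof}
The elliptic operator $\Delta_\rho$ commutes with the exchange of variables and with $\Pi$, which is an orthogonal projection in $L^2(\rho\otimes\rho)$. Uniqueness gives the symmetry and $\Pi\Psi=\Psi$. By Poincar\'e's inequality,
\[
\la\rho\otimes\rho,|\nabla\Psi|^2\ra=-\la\rho\otimes\rho,v\Psi\ra\le C\|v\|_{H^{-1}}\|\nabla\Psi\|_{L^2}.\qedhere
\]
\end{proof}

Apply the lemma to $v=S$ at each time, and put
\[
w_N=\nabla_x\Psi,\qquad W_i=h_N(x_i)+\frac1N\sum_{j\ne i}w_N(x_i,x_j).
\]
Then $\mathcal S_N=\dv_\rho W$. Let $\tP$ be the law of the diffusion with smooth drift $b-W$, noise $\sqrt{2\sigma_N}\dd B$, and initial law $\bar\rho_0^{\otimes N}$. By \eqref{eq:source}, $\bar\rho_N$ solves its Fokker--Planck equation. Thus, \emph{under $\tP$, the positions at each time $t$ are i.i.d.\ with density $\bar\rho_t$}. In particular,
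\begin{equation}\label{eq:mom}
\tE|\la\eta^N_t,\varphi\ra|^2\le C\|\varphi\|_{L^2}^2,\qquad\tE|\la\eta^N_t,\varphi\ra|^m\le C_m\|\varphi\|_{L^\infty}^m\quad(m\ge1).
\end{equation}
For a vector kernel $w$ with $\la\rho,w(x,\cdot)\ra=0$, orthogonality gives
\begin{equation}\label{eq:W}
\tE\,\cW[w]\le C\|w\|_{L^2}^2,\qquad\text{where}\quad\cW[w]=\sum_i\Big|\frac1N\sum_{j\ne i}w(X_i,X_j)\Big|^2 .
\end{equation}
By the two lemmas, $\tE|W|^2\le C$.

\subsection{Estimates under the reference law}
We regard $\cR^N$ as a functional of the path.

\begin{lemma}\label{lem:rem}
For every smooth time-dependent vector field $\Xi$ on $\T^{dN}$,
\begin{equation}\label{eq:trick}
\tE\sup_{t\le T}\Big|\int_0^t\dv_\rho\Xi(r,X_r)\dd r\Big|^2\le C\int_0^T\tE|\Xi(r,X_r)|^2\dd r .
\end{equation}
Consequently, $\tE\sup_t|\cR^N_t(\varphi)|^2\le CN^{-1}\sup_r\|\varphi_r\|_{C^2}^2$.
\end{lemma}

\begin{proof}
Solve $\Delta_\rho\Phi=\dv_\rho\Xi$ on $\T^{dN}$. Then $\|\nabla\Phi\|_{L^2(\bar\rho_N)}\le\|\Xi\|_{L^2(\bar\rho_N)}$. The diffusion has smooth coefficients and the smooth positive density $\bar\rho_N$, so its time reversal is a diffusion with the same noise intensity and with drift $-(b-W)+2\sigma_N\nabla\log\bar\rho_N$; see \cite{HP}. Adding the forward and backward It\^o formulas for $\Phi$ gives
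\[
2\sigma_N\int_0^t\Delta_\rho\Phi(r,X_r)\dd r=-M_t-(\hat M_T-\hat M_{T-t}).
\]
The martingales $M$ and $\hat M$ both have total bracket $2\sigma_N\int_0^T|\nabla\Phi|^2\dd r$. Doob's inequality and $\sigma_N\to\sigma>0$ prove \eqref{eq:trick}.

For the second claim, let $\Psi$ be given by Lemma \ref{lem:poi} with $v=k_{\varphi_r}$, and take $\Xi=N^{-1/2}\nabla U[\Psi]$. Then $\dv_\rho\Xi=N^{-1/2}U[\Pi k_{\varphi_r}]$ and $|\Xi|^2=N^{-1}\cW[\nabla_x\Psi]$. Now use \eqref{eq:W} and Lemma \ref{lem:ker}.
\end{proof}

\begin{lemma}\label{lem:sup}
For every $\alpha>d/2$, $\tE\sup_{t\le T}\|\eta^N_t\|^2_{H^{-\alpha}}\le C_\alpha$.
\end{lemma}

\begin{proof}
Let $\varphi$ be smooth with $\|\varphi\|_{L^\infty}\le1$. Put $B=2+\|\varphi\|_{C^2}$ and $Y=\la\eta^N,\varphi\ra$. It suffices to show that $\tE\sup_tY_t^2\le C\log B$ and to sum over the real Fourier basis.

Fix a smooth $\Gamma\ge0$ with $\Gamma(y)=0$ for $y\le0$ and $\Gamma(y)=y^2$ for $y\ge1$. For $A\ge1$, let $G(y)=\Gamma(|y|-A)$. Two particles contribute at most $4$ to $|Y|$, so Hoeffding's inequality gives
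\begin{equation}\label{eq:cond}
\tE\big[(G^2+G'^2+G''^2)(Y_t)\,\big|\,X_i(t),X_j(t)\big]\le Ce^{-cA^2}.
\end{equation}
Under $\tP$, identity \eqref{eq:ito} holds with the additional drift $-\nabla Y\cdot W$, and $|\nabla Y|\le CB$. Apart from the integrand of $\cR^N$, the drift of $Y$ has $L^2(\tP)$ norm at most $CB$, by \eqref{eq:mom}, \eqref{eq:W} and Lemma \ref{lem:ker}.

Apply It\^o's formula to $G(Y)$. By \eqref{eq:cond} and the Cauchy--Schwarz and Doob inequalities, every term not involving $\cR^N$ has expected supremum at most $CB^2e^{-cA^2}$. With $\Xi$ as in the last proof, the remaining integrand is
\[
G'(Y)\dv_\rho\Xi=\dv_\rho(G'(Y)\Xi)-G''(Y)\nabla Y\cdot\Xi .
\]
Since $|\Xi|^2\le N^{-2}\sum_{i\ne j}|\nabla_x\Psi(X_i,X_j)|^2$, estimate \eqref{eq:cond} yields
\[
\tE\big[(G'^2+G''^2)(Y)\,|\Xi|^2\big]\le CB^2e^{-cA^2}.
\]
Using \eqref{eq:trick} for the divergence term, we obtain $\tE\sup_tG(Y_t)\le CB^2e^{-cA^2}$. Finally, $Y^2\le2G(Y)+2(A+1)^2$. Take $A^2$ to be a large multiple of $\log B$.
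\end{proof}

\section{The SPDE Limit}\label{sec:spde}

\subsection{The linearized equation}
Since $\hat K(k)=o(|k|)$, for all $m\in\mathbb R$ and $\delta>0$ we have
\[
\|(L_t-\sigma\Delta)\varphi\|_{H^{m-1}}\le\delta\|\varphi\|_{H^{m+1}}+C_{m,\delta}\|\varphi\|_{H^m}.
\]
Hence $\la\varphi,L_t\varphi\ra_{H^m}\le-c\|\varphi\|^2_{H^{m+1}}+C_m\|\varphi\|^2_{H^m}$. By Galerkin approximation, for smooth $\varphi$ the backward problem $(\partial_r+L_r)\varphi_r=0$, $\varphi_t=\varphi$, has a unique smooth solution $\varphi_r=Q_{r,t}\varphi$. It satisfies
\begin{equation}\label{eq:energy}
\|Q_{0,t}\varphi\|_{L^2}^2+\int_0^t\|\nabla Q_{r,t}\varphi\|_{L^2}^2\dd r\le C\|\varphi\|_{L^2}^2 .
\end{equation}
Testing \eqref{eq:weak} against this solution gives
\begin{equation}\label{eq:dual}
\la\eta_t,\varphi\ra=\la\eta_0,Q_{0,t}\varphi\ra+\cM_t(\varphi)-\int_0^t\cM_r(\partial_rQ_{r,t}\varphi)\dd r .
\end{equation}
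Thus $\eta$ is determined by $(\eta_0,\cM)$, and it is centered Gaussian if $\eta_0$ is. Lemma \ref{lem:ker} also gives
\begin{equation}\label{eq:LN}
\sup_t\|L^N_t-L_t\|_{H^{m+2}\to H^m}\to0\qquad\text{for every }m .
\end{equation}

\subsection{Contiguity}
The following statement replaces assumption \eqref{eq:A3}.

\begin{proposition}\label{prop:cont}
If $A_N$ are events of the path on $[0,T]$ and $\tP(A_N)\to0$, then $\PP(A_N)\to0$.
\end{proposition}

\begin{proof}
For $R\ge10$, let $\tau=T\wedge\inf\{t:\int_0^t|W|^2\dd r\ge R\}$. By Girsanov's theorem, the density of $\PP$ with respect to $\tP$ on $\mathcal F_\tau$ is the stochastic exponential of a martingale with bracket at most $R/(2\sigma_N)$. Its second moment is at most $e^{R/(2\sigma_N)}$. So there is $C_R\ge1$, independent of $N$, such that
\begin{equation}\label{eq:transfer}
\E\,G\le C_R(\tE\,G^2)^{1/2}\qquad\text{for all $\mathcal F_\tau$-measurable }G\ge0 .
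\end{equation}
In particular, $\PP(A_N)\le\PP(\tau<T)+C_R\tP(A_N)^{1/2}$. It remains to prove
\begin{equation}\label{eq:tau}
\limsup_N\PP(\tau<T)\le C/R,
\end{equation}
with $C$ independent of $R$.

\emph{Step 1: a variance bound independent of $R$.} We claim that, for $t\le T$ and smooth $\varphi$,
\begin{equation}\label{eq:var}
\limsup_N\E\big[\1_{t\le\tau}|\la\eta^N_t,\varphi\ra|^2\big]\le C\|\varphi\|_{L^2}^2 .
\end{equation}
Use \eqref{eq:ito} with $\varphi_r=Q_{r,t}\varphi$. On $\{t\le\tau\}$ it reads $\la\eta^N_t,\varphi\ra=\zeta_N+D_N$, where
\[
\zeta_N=\la\eta^N_0,\varphi_0\ra+\cM^N_{t\wedge\tau}(\varphi_\cdot),\qquad
D_N=\int_0^t\la\eta^N_r,(L^N_r-L_r)\varphi_r\ra\dd r+\cR^N_t(\varphi_\cdot)+\cE^N_t(\varphi_\cdot).
\]
By \eqref{eq:E}, \eqref{eq:mom}, \eqref{eq:LN} and Lemma \ref{lem:rem}, $D_N\to0$ in $L^2(\tP)$. Hence $\1_{t\le\tau}D_N\to0$ in $L^1(\PP)$.

Next, \eqref{eq:transfer} and \eqref{eq:mom} give $\E[\1_{r\le\tau}|\la\mu_N(r)-\bar\rho_r,|\nabla\varphi_r|^2\ra|]\to0$, uniformly in $r$. It\^o's isometry and \eqref{eq:energy} then yield
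\[
\limsup_N\E\,\zeta_N^2\le\la\bar\rho_0,\varphi_0^2\ra+2\sigma\int_0^t\la\bar\rho_r,|\nabla\varphi_r|^2\ra\dd r\le C\|\varphi\|_{L^2}^2 .
\]
Finally, $Y_N=\1_{t\le\tau}|\la\eta^N_t,\varphi\ra|$ is bounded in $L^4(\PP)$, again by \eqref{eq:transfer} and \eqref{eq:mom}. We have $Y_N\le|\zeta_N|+\min\{Y_N,\1_{t\le\tau}|D_N|\}$, and the minimum tends to zero in $L^2(\PP)$ by interpolation. This proves \eqref{eq:var}.

\emph{Step 2: the stopping time.} By linearity and Lemmas \ref{lem:ker} and \ref{lem:poi}, $w_N$ converges in $L^2([0,T]\times\T^{2d})$ to some $w$ with $\la\rho,w(x,\cdot)\ra=0$. Choose smooth $f_a,\phi_a$ such that
\[
w'_t(x,y)=\sum_{a=1}^nf_a(t,x)\big(\phi_a(y)-\la\bar\rho_t,\phi_a\ra\big)\qquad\text{satisfies}\qquad\|w-w'\|_{L^2}\le\frac1{RC_R}.
\]
By \eqref{eq:transfer}, \eqref{eq:W} and Markov's inequality,
\begin{equation}\label{eq:rough}
\limsup_N\PP\Big(\int_0^\tau\cW[w_N-w']\dd t>1\Big)\le CC_R\|w-w'\|_{L^2}\le\frac CR .
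\end{equation}
For the smooth part, restoring the terms $j=i$ gives
\[
\cW[w']\le2\int|\la\eta^N_t,w'_t(x,\cdot)\ra|^2\,\mu_N(t,\mathrm dx)+\frac2N\|w'\|_{L^\infty}^2 .
\]
Replacing $\mu_N$ by $\rho$ in the integral creates the error
\[
\sum_{a,a'}\la\mu_N-\rho,f_a\cdot f_{a'}\ra\la\eta^N,\phi_a\ra\la\eta^N,\phi_{a'}\ra .
\]
This is $O(N^{-1/2})$ in $L^2(\tP)$, so it is negligible in $L^1(\PP)$ on $\{t\le\tau\}$.

Apply \eqref{eq:var} to the components of $w'_t(x,\cdot)$. The expectations in \eqref{eq:var} are at most $CC_R\|w'\|_{L^\infty}^2$, so the reverse Fatou lemma applies in $(t,x)$. We get
\begin{equation}\label{eq:smooth}
\limsup_N\E\int_0^\tau\cW[w']\dd t\le C\|w'\|^2_{L^2}\le C(1+\|w\|_{L^2})^2 .
\end{equation}
On $\{\tau<T\}$,
\[
R=\int_0^\tau|W|^2\dd t\le3\int_0^\tau\big(\cW[w']+\cW[w_N-w']\big)\dd t+3TN\|h_N\|_{L^\infty}^2,
\]
and the last term tends to zero. Thus \eqref{eq:rough} and \eqref{eq:smooth} imply \eqref{eq:tau}.
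\end{proof}

\subsection{Tightness and characterization of the limit}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By Proposition \ref{prop:cont} and \eqref{eq:init}, convergence to zero in probability and boundedness in probability pass from $\tP$ to $\PP'$. We work under $\PP'$.

By Lemma \ref{lem:sup}, $\sup_t\|\eta^N_t\|_{H^{-\alpha}}$ is bounded in probability for every $\alpha>d/2$. Fix $\beta>d/2+2$. Summing Lemma \ref{lem:rem} and \eqref{eq:E} over Fourier modes shows that $\cR^N$ and $\cE^N$ tend to zero in probability in $C([0,T],H^{-\beta})$. The process $\eta^N_0+\int_0^\cdot(L^N_r)^*\eta^N_r\dd r$ is bounded in probability in $\mathrm{Lip}([0,T],H^{-\beta})$. The Burkholder--Davis--Gundy inequality bounds the fourth moment of $\|\cM^N_t-\cM^N_r\|_{H^{-\beta}}$ by $C|t-r|^2$.

These statements hold for every $\beta>d/2+2$. By Kolmogorov's criterion, compact Sobolev embeddings and \eqref{eq:ito}, $(\eta^N,\cM^N)$ is tight in $C([0,T],H^{-\beta})^2$. Interpolation with the bound in $H^{-\alpha'}$, where $d/2<\alpha'<\alpha$, gives tightness of $\eta^N$ in $C([0,T],H^{-\alpha})$.

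Let $\varphi_r$ be smooth in space and piecewise constant in time. The bracket $2\sigma_N\int_0^T\la\mu_N,|\nabla\varphi_r|^2\ra\dd r$ of $\cM^N(\varphi)$ is uniformly bounded. It converges in probability to $v=2\sigma\int_0^T\la\bar\rho_r,|\nabla\varphi_r|^2\ra\dd r$. The stochastic exponential of $\mathrm i\cM^N(\varphi)$ has conditional mean one given $X(0)$. Therefore the conditional mean of $e^{\mathrm i\cM^N_T(\varphi)}$ given $X(0)$ tends to $e^{-v/2}$ in $L^1$.

Together with (H1), this shows that $(\eta^N_0,\cM^N)$ converges in law to the independent pair $(\eta_0,\cM)$. By \eqref{eq:LN}, we can pass to the limit in \eqref{eq:ito}, so every limit point satisfies \eqref{eq:weak}. Formula \eqref{eq:dual} determines its law.
\end{proof}

\section{The Vanishing Diffusion Case}\label{sec:van}

We now assume the hypotheses of Theorem \ref{thm:2}. Write $\nu=\sigma_N\le1$ and $\theta=2/p-1\in(0,1)$. The conditions on $\sigma_N$ give
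\begin{equation}\label{eq:scales}
\nu^{-\theta}+\log N=o(N\nu),\qquad N\nu=o(\sqrt N).
\end{equation}
For a positive $C^1$ probability density $G$ on $\T^{2N}$, put $H(G)=H(G|\bar\rho_N)$ and $I(G)=\int|\nabla\log(G/\bar\rho_N)|^2G$. We use the same notation for one particle.

\subsection{A large deviation type estimate}
We need Talagrand's inequality in the following form; see \cite{Bo}. Let $\xi_j$ be finitely many i.i.d.\ centered vectors in a separable Hilbert space. Suppose that $\|\xi_j\|\le a$ and $\sum_j\E\la\xi_j,h\ra^2\le a'\|h\|^2$ for all $h$. Then $Z=\|\sum_j\xi_j\|$ satisfies
\begin{equation}\label{eq:tal}
\mathrm{Prob}\big(Z>2\E Z+C\sqrt{a'z}+Caz\big)\le e^{-z},\qquad z\ge0,
\end{equation}
with a universal constant $C$.

\begin{lemma}\label{lem:FI}
Let $v$ be smooth and symmetric, with $\Pi v=v$ and $\sup_y\|v(\cdot,y)\|_{L^p}\le B$. There are constants $c,C$, depending on $v$ only through $B$, and a set $\cD_v\subset\T^{2N}$ with $\bar\rho_N(\cD_v)\le e^{-cN\nu}$, such that the following holds. With $\Lambda=CN\nu^{-1/(p-1)}$, every $G$ satisfies
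\begin{align}
2\int U[|v|]\,G&\le\frac\nu4I(G)+\Lambda,\label{eq:crude}\\
2\Big|\int U[v]\,G\Big|&\le\frac\nu4I(G)+CH(G)+C\nu^{-\theta}+\Lambda\,G(\cD_v).\label{eq:fine}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: one particle.} Let $f=\psi^2\rho$ be a probability density with $\psi>0$, and let $\|A\|_{L^p}\le B$. The H\"older, Gagliardo--Nirenberg and Young inequalities give
\begin{equation}\label{eq:one1}
2\int|A|f\le C\|\psi\|_{H^1}^{2/p}\le\frac\nu4I(f)+C\nu^{-1/(p-1)}.
\end{equation}
Introduce the Hilbert norm
\[
\|A\|_*^2=\sum_k(1+\nu|k|^2)^{-\theta}|\hat A(k)|^2 .
\]
Since $L^p(\T^2)\subset H^{-\theta}$, we have $\|A\|_*^2\le C\nu^{-\theta}\|A\|_{L^p}^2$. The dual norm of a function $h$ is at least $\|h\|_{L^2}$ and at most $\|h\|_{L^2}+\nu^{\theta/2}\|h\|_{H^\theta}$.

Suppose now that $\la\rho,A\ra=0$. Put $\chi=\psi-1$ and $E=\int(\chi^2+\nu|\nabla\chi|^2)\rho$. The squared Hellinger distance is bounded by the entropy, so $E\le H(f)+\frac\nu4I(f)$. The Sobolev product rule in dimension two gives
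\[
\|\chi^2\|_{H^a}\le C\|\chi\|^2_{H^{(1+a)/2}}\le C\|\chi\|_{L^2}^{1-a}\|\chi\|_{H^1}^{1+a}\le C\nu^{-(1+a)/2}E,\qquad a\in\{0,\theta\}.
\]
Also $\|\chi\|_{H^\theta}\le C\nu^{-\theta/2}E^{1/2}$. As $\int Af=\int A\rho\,(2\chi+\chi^2)$, we obtain $|\int Af|\le C\|A\|_*(E^{1/2}+\nu^{-1/2}E)$. Hence there is $c_0\in(0,1)$ such that
\begin{equation}\label{eq:one2}
2\Big|\int Af\Big|\le\frac\nu4I(f)+H(f)+C\|A\|_*^2\qquad\text{whenever }\|A\|_*^2\le c_0\nu .
\end{equation}

\emph{Step 2: concentration.} Let $A_i=\frac1N\sum_{j<i}v(\cdot,x_j)$, so that $U[v]=\sum_iA_i(x_i)$. Define
\[
\cD_v=\{\max_i\|A_i\|_*^2>c_0\nu\}.
\]
Under $\bar\rho_N$, the vectors $v(\cdot,x_j)$ are i.i.d.\ and centered, with $\|v(\cdot,x_j)\|_*\le C\nu^{-\theta/2}$. By Schur's test, $v$ defines a bounded operator on $L^2$. So \eqref{eq:tal} applies with $a=C\nu^{-\theta/2}$, $a'=CN$ and $(\E Z)^2\le CN\nu^{-\theta}$. Since $\nu\le\nu^\theta$, it gives
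\[
\bar\rho_N\big(N\|A_i\|_*^2>C(\nu^{-\theta}+z)\big)\le e^{-z},\qquad0\le z\le N\nu .
\]
With \eqref{eq:scales}, this proves the bound on $\bar\rho_N(\cD_v)$. It also shows that $Y_i=N\min\{\|A_i\|_*^2,c_0\nu\}$ satisfies $\log\int e^{cY_i}\bar\rho_N\le C\nu^{-\theta}$. The entropy inequality yields
\begin{equation}\label{eq:Yi}
\int Y_i\,G\le C\big(H(G)+\nu^{-\theta}\big).
\end{equation}

\emph{Step 3: summation.} Let $f_i$ be the conditional density of $x_i$ given $x_1,\dots,x_{i-1}$ under $G$. The chain rule gives $\sum_i\E_GH(f_i)=H(G)$. Moreover, $\nabla\log(f_i/\rho)(x_i)$ is the conditional expectation of $\nabla_i\log(G/\bar\rho_N)$ given $x_1,\dots,x_i$. Hence $\sum_i\E_GI(f_i)\le I(G)$.

Summing \eqref{eq:one1} with $f=f_i$ and $A=\frac1N\sum_{j<i}|v(\cdot,x_j)|$ proves \eqref{eq:crude}. For \eqref{eq:fine}, apply \eqref{eq:one2} to $(A_i,f_i)$ when $\|A_i\|_*^2\le c_0\nu$, and \eqref{eq:one1} otherwise. Then sum and use \eqref{eq:Yi}.
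\end{proof}

\subsection{The remainder and the limit}

\begin{proposition}\label{prop:rem}
Uniformly over smooth $\varphi$ with $\|\varphi\|_{C^2}\le1$,
\[
\PP\Big(\sup_{t\le T}|\cR^N_t(\varphi)|>\sqrt N\nu\Big)\le e^{-cN\nu}.
\]
\end{proposition}

\begin{proof}
Since $K_N$ is odd, $|k_\varphi(x,y)|\le C\|\varphi\|_{C^2}|x-y||K_N(x-y)|$. Thus Lemma \ref{lem:FI} applies to $v=\Pi k_\varphi$ and to $\Pi S$, with a constant $B$ independent of $N$, $t$ and $\varphi$. Let $\cD=\cD_v\cup\cD_{\Pi S}$; this set depends on time.

For a large constant $C_1$, put $q(t)=1+e^{-C_1t}$ and $\eps=\frac14e^{-C_1T}$. Given $t_1\in[0,T]$ and $\iota\in\{0,1,-1\}$, let $J=[t_1,t_1+\Lambda^{-1}]\cap[0,T]$ and
\[
\mathcal V=\eps\big(\iota\,U[v]\1_{t<t_1}+\iota^2\,U[|v|]\1_J\big)-\Lambda\1_\cD .
\]
Let $f$ solve $\partial_tf=\nu\Delta f-\dv(bf)+\mathcal Vf$ with $f_0=\bar\rho_0^{\otimes N}$. By the Feynman--Kac formula, $\int f_T=\E\exp\int_0^T\mathcal V(t,X_t)\dd t$. For fixed $N$ the potential is bounded, so $f$ is positive and $\partial_tf,\nabla^2f\in L^r$ for all $r<\infty$. This justifies the next computation for almost every $t$.

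Put $\phi=f/\bar\rho_N$, $y=\log\|\phi\|_{L^{q}(\bar\rho_N)}$ and $G=e^{-qy}\phi^q\bar\rho_N$. Using \eqref{eq:source} and $\dot q=-C_1(q-1)$, we find
\[
\dot y=\frac{q-1}{q^2}\Big[-C_1H(G)-\nu I(G)+\int\Big(\frac{q^2}{q-1}\mathcal V-q\,\mathcal S_N\Big)G\Big].
\]
Here $q\le2$ and $4\le q^2/(q-1)\le1/\eps$. The function $\dv_\rho h_N$ is centered under $\rho$. By the entropy and Hoeffding inequalities, the one-body part of $q\mathcal S_N$ contributes at most $H(G)+CN\|h_N\|_{C^1}^2$.

Apply Lemma \ref{lem:FI} to the two-body terms. The Fisher information terms are absorbed by $-\nu I(G)$, and the terms $\Lambda G(\cD)$ by the negative part $-\Lambda\1_\cD$ of $\mathcal V$. The entropy terms have coefficients independent of $C_1$, so they are absorbed once $C_1$ is large. We obtain $\dot y\le C\nu^{-\theta}+\Lambda\1_J$, and therefore
\begin{equation}\label{eq:Lq}
\sup_{t\le T}\|\phi_t\|_{L^{q(T)}(\bar\rho_N)}\le e^{C\nu^{-\theta}}.
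\end{equation}

First take $\iota=0$, and put $\Theta=\Lambda\int_0^T\1_\cD(t,X_t)\dd t$. By H\"older's inequality, \eqref{eq:Lq} and \eqref{eq:scales},
\[
1-\E e^{-\Theta}=\Lambda\int_0^T\!\!\int_\cD f\le\Lambda T\,e^{C\nu^{-\theta}}\big(2e^{-cN\nu}\big)^{1-1/q(T)}\le e^{-c'N\nu},
\]
since $\Lambda$ grows at most polynomially. Hence $\PP(\Theta>1)\le2e^{-c'N\nu}$. For $\iota=\pm1$, Markov's inequality and \eqref{eq:Lq} give
\[
\PP\Big(\iota\int_0^{t_1}U[v]\dd t+\int_JU[|v|]\dd t>N\nu,\ \Theta\le1\Big)\le e^{1+C\nu^{-\theta}-\eps N\nu}.
\]
A union bound over $\iota=\pm1$ and $t_1\in\Lambda^{-1}\mathbb Z\cap[0,T]$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $\|\varphi\|_{C^2}\le1$. Oddness of $K_N$ gives $\|L^N_t\varphi\|_{L^\infty}\le C$. So \eqref{eq:ito} shows that $\sup_t|\cR^N_t(\varphi)|$ has $L^4(\PP)$ norm at most $C\sqrt N$. With Proposition \ref{prop:rem}, this yields
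\[
\E\sup_t|\cR^N_t(\varphi)|^2\le N\nu^2+CNe^{-cN\nu}\to0,
\]
uniformly in $\varphi$. Also $\E\sup_t|\cM^N_t(\varphi)|^2\le C\nu$. Summing over Fourier modes, we find that $z^N=\cM^N+\cR^N+\cE^N$ tends to zero in probability in $C([0,T],H^{-\beta})$ for $\beta>3$. By \eqref{eq:init}, this also holds under $\PP'$, and $\eta^N_0$ is tight in $H^{-\beta}$.

The adjoint operator is
\[
(L^N)^*\eta=-\dv(u\eta)-\big(1-\tfrac1N\big)\big(\nabla\rho\cdot K_N*\eta+\rho\,(\dv K_N)*\eta\big).
\]
Odd kernels satisfy $|\hat K(k)|\le C|k|\,\||x|K\|_{L^1}$. Hence $(L^N)^*$ converges to $L^*$ in norm from $H^m$ to $H^{m-1}$, for every $m$. Moreover,
\[
\Big|\int h\,\nabla\rho\cdot K_N*h\Big|=\frac12\Big|\iint(\nabla\rho(x)-\nabla\rho(y))\cdot K_N(x-y)\,h(x)h(y)\Big|\le C\|h\|_{L^2}^2 .
\]
The commutator of $(1-\Delta)^{m/2}$ with a smooth function has order $m-1$. It follows that $\la\eta,(L^N)^*\eta\ra_{H^m}\le C_m\|\eta\|_{H^m}^2$, and the same holds for $L^*$. So the limit equation is well posed in every $H^m$.

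Let $\bar\eta^N$ be its solution with initial value $\eta^N_0$. The difference $\zeta=\eta^N-z^N-\bar\eta^N$ starts from zero and solves
\[
\partial_t\zeta=(L^N)^*\zeta+(L^N)^*z^N+\big((L^N)^*-L^*\big)\bar\eta^N .
\]
Gronwall's lemma gives
\[
\sup_t\|\zeta_t\|_{H^{-\beta-1}}\le C\sup_t\|z^N_t\|_{H^{-\beta}}+o(1)\|\eta^N_0\|_{H^{-\beta}},
\]
which tends to zero in probability. By (H1), $\bar\eta^N$ converges in law to the claimed limit.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{Examples}

\begin{lemma}\label{lem:ex}
A kernel with $\dv K\in H^{-1}$ belongs to $\cK$ in each of the following cases:
\begin{enumerate}
\item $K\in H^{-1}$;
\item $d=2$, $K$ is odd, and $|x|K\in L^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (1) the even part is admissible, so in both cases we may assume that $K$ is odd. Subtracting $\nabla\Delta^{-1}\dv K\in L^2$, we may also assume that $\dv K=0$. In case (1), take $V_{ab}=\Delta^{-1}(\partial_bK_a-\partial_aK_b)\in L^2$.

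In case (2), $K$ is the rotated gradient of an even distribution. Let $g$ be the restriction of that distribution to $\T^2\setminus\{0\}$. It is locally in $W^{1,1}$, and $|x|\nabla g\in L^1$. Along almost every ray,
\[
\int_0^R|g|\,r\dd r\le\frac{R^2}2|g(R)|+\frac12\int_0^R|\partial_rg|\,r^2\dd r .
\]
Thus $g\in L^1$, and then $|x|g\in W^{1,1}(\T^2)\subset L^2$.

It remains to check that $K=\nabla^\perp g$ across the origin. It suffices to use odd test functions $\varphi$. If $\chi_\eps$ is a radial cutoff of the origin at scale $\eps$, then $|\varphi||\nabla\chi_\eps|\le C\1_{|x|\le\eps}$. The error in the integration by parts is therefore at most $C\int_{|x|\le\eps}|g|\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:vortex}]
Let $g^\eps$ be obtained from $g_s$ by replacing $|x|^{-s}$ on $\{|x|\le\eps\}$ with a radial function, in such a way that $g^\eps$ is smooth and $|g^\eps|+|x||\nabla g^\eps|\le C|x|^{-s}$. Put $K^\eps=\nabla^\perp g^\eps$. Then $K^\eps\to K$ in $\cK$, and $|x|K^\eps\to|x|K$ in $L^p$ for $p<2/s$.

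\emph{Step 1: absence of collisions.} We use the classical logarithmic functional, as in \cite{Ta}, with an additional symmetrization. Fix $N$, and let $\tau_\eps$ be the first time two vortices are within distance $\eps$. The systems with kernels $K$ and $K^\eps$ agree until $\tau_\eps$, and the latter preserves Lebesgue measure.

Let $\phi\ge0$ be even, smooth away from $0$, and equal to $-\log|x|$ near $0$. Put $x_{ij}=x_i-x_j$ and $\Phi=\sum_{i<j}\phi(x_{ij})$. Away from collisions $\Delta\Phi$ is bounded, and
\[
b\cdot\nabla\Phi=\frac1N\sum_{i<j}K(x_{ij})\cdot\Big(2\nabla\phi(x_{ij})+\sum_{l\ne i,j}\big[\nabla\phi(x_{il})-\nabla\phi(x_{jl})\big]\Big).
\]
The function $K\cdot\nabla\phi$ is bounded, because the singular part of $K$ is orthogonal to $x$ and its smooth part is odd. Also,
\[
\int|\nabla\phi(y+z)-\nabla\phi(y)|\dd y\le C|z|\log(2/|z|).
\]
Since $s<2$, it follows that $b\cdot\nabla\Phi\in L^1(\T^{2N})$.

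For uniformly distributed initial positions, It\^o's formula therefore bounds the mean of $\Phi(X_{T\wedge\tau_\eps})$ by a constant $C_N$ independent of $\eps$. The probability of $\{\tau_\eps\le T\}$ is then at most $C_N/\log(1/\eps)$. Thus almost every initial configuration has almost surely no collision.

\emph{Step 2: the viscous equation.} For the smooth kernel $K^\eps$, equation \eqref{eq:mf} has a global smooth solution $\rho^\eps$ with $\min\bar\rho_0\le\rho^\eps\le\max\bar\rho_0$. For integers $m\ge1$ and $g\in L^1$, the Gagliardo--Nirenberg--Moser inequality gives
\[
\|\nabla^\perp(g*\rho^\eps)\cdot\nabla\rho^\eps\|_{H^{m-1}}\le C_m\|g\|_{L^1}\|\rho^\eps\|_{L^\infty}\|\rho^\eps\|_{H^{m+1}} .
\]
Write $g^\eps=g^{\eps_0}+(g^\eps-g^{\eps_0})$ for $\eps\le\eps_0$. If $\eps_0=\eps_0(m)$ is small, the second part is small in $L^1$ and is absorbed by the viscosity. The first part is a fixed smooth kernel. Hence $\frac{\mathrm d}{\mathrm dt}\|\rho^\eps\|_{H^m}^2\le C_m\|\rho^\eps\|^2_{H^m}$, uniformly in $\eps$. Compactness gives a global smooth positive solution for $K$. In the inviscid case, a smooth solution is transported by a divergence-free field and stays positive.

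\emph{Step 3: conclusion.} Choose $\eps_N\to0$ so small that $\PP(\tau_{\eps_N}\le T)\le1/N$ and $\|g^{\eps_N}-g_s\|_{L^1}\le1/N$. The kernels $K^{\eps_N}$ satisfy (H3), and the regularized and singular paths coincide with probability at least $1-1/N$. Part (1) follows from Theorem \ref{thm:1} and \eqref{eq:dual}. Part (2) follows from Theorem \ref{thm:2}, with $\max\{1,2\gamma\}<p<\min\{2,2/s\}$.
\end{proof}

\subsection{Optimality of the kernel class}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Since $\bar\rho$ does not depend on $x^{(1)}$, we have $K*\bar\rho=K_N*\bar\rho=0$, and (H1)--(H3) hold. Write $\kappa=g'$ with $g$ even and of mean zero, and put $g_N=e^{\eps_N\Delta}g$. If $\kappa\in H^{-1}$, then $g_N\to g$ in $L^2$. So $K_N\to K$ in $\cK$, and Theorem \ref{thm:1} applies.

Suppose that $\kappa\notin H^{-1}$. Then $\|e^{\eps\Delta}g\|_{L^2}$ increases continuously from $0$ to infinity as $\eps$ decreases from infinity to $0$. For a small $\delta>0$, choose $\eps_N\downarrow0$ with $\|g_N\|_{L^2}^2=\delta N$.

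The first coordinates of the particles are independent stationary Brownian motions on $\T$. The interaction displaces the second coordinate of particle $1$ by
\[
A=\frac1N\sum_{j\ge2}Y_j,\qquad Y_j=\int_0^Tg_N'(Z_j(r))\dd r,\qquad Z_j=X_1^{(1)}-X_j^{(1)} .
\]
This displacement is independent of the initial value and of the noise of that coordinate. By exchangeability,
\begin{equation}\label{eq:shear}
\E\la\mu_N(T),\cos2\pi x^{(2)}\ra=\la\bar\rho_T,\cos2\pi x^{(2)}\ra\;\E\cos2\pi A .
\end{equation}

The process $Z_j$ has generator $2\sigma\partial^2$, so
\[
\E Y_j^2=\sum_{n\ne0}4\pi^2n^2|\hat g_N(n)|^2\int_0^T\!\!\int_0^Te^{-8\pi^2\sigma n^2|r-r'|}\dd r\dd r'\ge c\,\delta N .
\]
Let $G_N$ be the primitive of $g_N$ with $G_N(0)=0$. It\^o's formula gives
\[
2\sigma Y_j=G_N(Z_j(T))-G_N(Z_j(0))-\int_0^Tg_N(Z_j)\dd Z_j .
\]
We have $\|G_N\|_{L^\infty}\le\|g_N\|_{L^2}$. The transition density of $Z_j$ at time $r$ is at most $C(1+r^{-1/2})$, so $\E(\int_0^Tg_N^2(Z_j)\dd r)^2\le C\|g_N\|_{L^2}^4$. The Burkholder--Davis--Gundy inequality now gives $\E Y_j^4\le C\delta^2N^2$.

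Given the path of $X_1^{(1)}$, the $Y_j$ are i.i.d.\ and centered. Hence $\E A^2\ge c\delta$ and $\E A^4\le3N^{-2}\E Y_2^4\le C\delta^2$. Since $\cos z\le1-z^2/2+z^4/24$, a small fixed $\delta$ gives $\E\cos2\pi A\le1-c\delta$ for all $N\ge2$.

Finally, $\la\bar\rho_T,\cos2\pi x^{(2)}\ra=\frac14e^{-4\pi^2\sigma T}>0$. By \eqref{eq:shear}, the bounded variable $\la\mu_N(T),\cos2\pi x^{(2)}\ra$ does not converge in probability to its mean-field value.
\end{proof}

\end{document}
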